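\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{property}[theorem]{Property}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lb}{\mathit{LB}}
\newcommand{\LB}{\widetilde{\mathit{LB}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\title{A Polling Model with Smart Customers\\ and General Service Disciplines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a cyclic polling system with switch-over times in which the Poisson arrival rates depend on the position of the server. For this model the waiting time distribution is known for gated and exhaustive service, and a Pseudo-Conservation Law is known when work arrives in the same way during all visit periods. We remove both restrictions. We find the transform of the first-come-first-served waiting time for general branching-type service disciplines and arbitrary nonnegative arrival rates, as one contour integral of a geometrically convergent series. The distributional form of Little's law cannot give this result. Already for one queue with a constant arrival rate, it fails for every Bernoulli-type discipline other than gated and exhaustive service. We also prove a work decomposition and a Pseudo-Conservation Law for all arrival rates, without any branching assumption, and show that the weights in this law are the only possible ones.
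\end{abstract}

\section{Introduction}

In a polling system several queues share one server, who needs a switch-over time to move from one queue to the next. The service discipline of a queue decides how many customers are served during a visit. Resing \cite{resing} showed that the joint queue length distribution can be computed when the disciplines have a \emph{branching property}. Exhaustive and gated service have this property. So do binomial-gated \cite{levy}, binomial-exhaustive \cite{hu} and Bernoulli-type service \cite{resing}, whose parameters can be tuned to favour certain queues.

In the model with \emph{smart customers}, introduced by Boxma \cite{boxma}, the arrival rates change whenever the server changes position. Our starting point is formed by two results of Boon, Van Wijk, Adan and Boxma \cite{smart}. Their Theorem 4.3 obtains the Laplace--Stieltjes transform (LST) of the waiting time from a generalised distributional form of Little's law. It requires positive arrival rates, and the queue length transform that it takes as input is derived for gated and exhaustive service. Their Theorem 7.1 extends the Pseudo-Conservation Law (PCL) of Boxma and Groenendijk \cite{bg}, provided that the compound Poisson input of work is the same during all visit periods.

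Boon, Van der Mei and Winands \cite{bmw} later avoided Little's law by computing, on arrival of a customer, all the work that will be done before his service. They treat gated and exhaustive service in networks, and point out that the method extends to smart customers and to globally gated service. In all these cases the visit in which a customer will be served is known when he arrives. Under binomial-gated service it is not, and it even depends on customers who arrive after him. For binomial-exhaustive service, Hu, Dong and Perry \cite{hu} study the moments of the queue lengths at polling epochs. Concerning work, Boxma and Kella \cite{bk} prove a decomposition for L\'evy input, again with one input process for all periods in which the server works. The L\'evy-driven model of \cite{bikm} allows a different input in each period, but has no such decomposition.

In the present paper we determine the waiting time LST for general branching-type disciplines and arbitrary nonnegative arrival rates (Theorems \ref{thm:general} and \ref{thm:main}). The idea is to follow the rank of a customer in his queue, and to let it become negative after his departure. The resulting recursion has no boundary terms and can be iterated. A Cauchy integral then removes the negative ranks. We are not aware of an earlier formula of this kind for the binomial disciplines, even with constant arrival rates. Two natural shortcuts are ruled out by Theorem \ref{thm:little}: the distributional form of Little's law does not extend to all branching-type disciplines, and the branching transform alone does not determine the waiting time distribution.

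We also prove a PCL without any condition on the arrival rates other than stability (Theorem \ref{thm:pcl}). Here a customer is weighted by the mean total work of his ancestral line, in the sense of Fuhrmann and Cooper \cite{fc}. Such weights are familiar from conservation laws for branching bandits \cite{bn96}, and related laws exist for systems with switch-over times and customer routing \cite{slf,bn99}. Theorem \ref{thm:unique} shows that no other weights will do.

The paper is organised as follows. Section \ref{sec:model} describes the model. Section \ref{sec:waiting} derives the waiting time distribution, and Section \ref{sec:little} discusses Little's law. The PCL is the subject of Section \ref{sec:pcl}. In Section \ref{sec:example} we check the results against a numerical example from \cite{smart}.

\section{Model description and notation}\label{sec:model}

One server visits $Q_1,\dots,Q_N$ in cyclic order. A cycle $C$ consists of the periods $V_1,S_1,\dots,V_N,S_N$, where $V_i$ is the visit to $Q_i$ and $S_i$ the subsequent switch-over. We use the same symbol for a period and its length, and write $P^+$ for the period after $P$. During $P$, customers arrive at the queues in independent Poisson streams with rates $\lambda_i^{(P)}\ge0$. Service times $B_i>0$ have LST $\beta_i(\cdot)$ and finite mean $b_i$. Switch-over times have LST $\sigma_i(\cdot)$ and finite means, not all zero. All these times are independent. We put $\sigma(\omega)=\prod_i\sigma_i(\omega)$, so that $\sigma(\omega)<1$ for $\omega>0$, and
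\[
\Lambda^{(P)}(\z)=\sum_{i=1}^N\lambda_i^{(P)}(1-z_i),\qquad \z^{\x}=\prod_{i=1}^N z_i^{x_i},\qquad \one=(1,\dots,1).
\]
Throughout, $|z_i|\le1$. The queue length vector at time $t$ is $\mathbf L(t)$. At the beginning of $P$ it is denoted by $\lb^{(P)}$, with probability generating function (PGF) $\LB^{(P)}(\z)$.

Let $M_{ji}=b_j\lambda_i^{(V_j)}$ be the mean number of type $i$ arrivals during a type $j$ service. We assume the stability condition that the matrix $M$ has spectral radius less than one (cf.\ \cite{bikm}). With $\nu_i=\sum_j\lambda_i^{(S_j)}\E[S_j]$, define $n_i$ and $w_i$ by
\begin{equation}\label{eq:nw}
n_i=\nu_i+\sum_j n_jM_{ji},\qquad w_j=b_j+\sum_iM_{ji}w_i .
\end{equation}
We assume that all $n_i>0$, since a queue with $n_i=0$ is never used. A type $i$ service changes the queue length vector on average by $\mathbf d_i$, the $i$th row of $M-I$. Note that $\w\cdot\mathbf d_i=-b_i$.

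Service is non-preemptive and first-come-first-served (FCFS) within each queue, and the server does not idle. At the beginning of a visit and after each service he either starts a service or leaves. We call his policy \emph{admissible} if these decisions use only the history and independent randomisation, and if the cycles form a stationary sequence with finite queue lengths and $\E[C]<\infty$. Balancing arrivals and services shows that $n_i$ is then the mean number of type $i$ arrivals per cycle, and that $\E[V_i]=n_ib_i$. The waiting time $W_i$ is that of an arbitrary type $i$ customer. Thus $n_i\E[f(W_i)]$ is the expected sum of $f$ over the waiting times of the type $i$ customers who arrive in one cycle.

For a visit to $Q_i$, let $K$ be the number of services, $X_i$ the number of customers left in $Q_i$, and $X_j$, $j\ne i$, the number of arrivals at $Q_j$. By \emph{branching-type} we mean the following.

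\begin{property}[Branching Property]\label{prop}
The rule that ends a visit to $Q_i$ depends on the time before the visit only through the number $k$ of customers found in $Q_i$. There is a function $h_i$, with $h_i(0,0,\one)<1$, such that for all $k$
\[
\E\big[u^K\ee^{-\omega V_i}\z^{\mathbf X}\,\big|\,k\big]=h_i(u,\omega,\z)^k,\qquad |u|\le1,\ \omega\ge0 .
\]
\end{property}

This is the property of \cite{resing}, except that the replacement of a customer also records the time and the number of services that it takes. The time is recorded in \cite{smart} as well, and Vatutin \cite{vatutin} uses similar marks.

Our main example is \emph{Bernoulli-type} service with parameters $p\in(0,1]$ and $q\in[0,1]$. Each customer brings a token. When a visit begins, each token in the queue is activated with probability $p$. A token that arrives in the queue during the visit is activated with probability $q$. Every service uses up one active token, and the visit ends when no active token is left. The tokens only decide \emph{how many} customers are served, because the oldest customer is always taken. The cases $q=0$ and $q=1$ are binomial-gated and binomial-exhaustive service. With $p=1$ they become gated and exhaustive service. For $Q_1$, the usual busy period argument gives $h_1(u,\omega,\z)=p\zeta+(1-p)z_1$, where $\zeta$ is the transform for a visit with one active token and no other tokens:
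\begin{equation}\label{eq:zeta}
\zeta=u\,\beta_1\big(\omega+\Lambda^{(V_1)}(y,z_2,\dots,z_N)\big),\qquad y=q\zeta+(1-q)z_1 .
\end{equation}
As $M_{11}<1$, this is a fixed point equation for a contraction of the closed unit disc.

If all queues satisfy Property \ref{prop}, the queue lengths at the beginnings of $V_1$ form a multi-type branching process with immigration. By Wald's identity, a type $i$ customer is replaced during $V_i$ by a population of mean $\w$-weight $w_i-b_i\E[K\,|\,k=1]<w_i$. The process is therefore subcritical. It has a unique stationary distribution with finite mean, so the policy is admissible. The PGFs $\LB^{(P)}$ are the known infinite products of \cite{resing,boxma}.

\section{Waiting time distribution}\label{sec:waiting}

By cyclic symmetry it suffices to study $Q_1$. We fix $\omega>0$ and write $\beta=\beta_1(\omega)<1$.

\subsection{Arbitrary service disciplines}

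Let $\cC$ be the set of type 1 customers who arrive in a given cycle. Customer $c\in\cC$ has arrival epoch $a_c$ and waiting time $W_c$. His \emph{rank} $r_c(t)$ is the number of customers that he finds in $Q_1$, including one in service, minus the number of service completions at $Q_1$ in $(a_c,t]$. We keep counting after his departure. Between services, $c$ is still waiting if and only if $r_c(t)\ge0$.

Let $T_c(P)$ list the beginnings of all periods of kind $P$ that come after the period in which $c$ arrived. For $|v|=1$ define
\begin{equation}\label{eq:F}
F^{(P)}(\z)=\E\Big[\sum_{c\in\cC}\ \sum_{t\in T_c(P)}\ee^{-\omega(t-a_c)}\,v^{r_c(t)}\,\z^{\mathbf L(t)}\Big].
\end{equation}
The dependence on $\omega$ and $v$ is suppressed. Successive epochs in $T_c(P)$ are separated by a full set of switch-over times. Hence the expected sum of the absolute values in \eqref{eq:F} is at most $n_1/(1-\sigma(\omega))$.

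The next result takes the place of Little's law. Its proof is in the spirit of Eisenberg's relation between service epochs and visit epochs \cite{eisenberg}.

\begin{theorem}\label{thm:general}
For every admissible policy and all arrival rates,
\begin{align}
n_1\E\big[\ee^{-\omega W_1}\big]={}&\lambda_1^{(V_1)}\,\frac{\LB^{(S_1)}(\beta,1,\dots,1)-\LB^{(V_1)}(\beta,1,\dots,1)}{\omega-\lambda_1^{(V_1)}(1-\beta)}\nonumber\\
&+\frac1{2\pi\mathrm i}\oint_{|v|=1}\frac{F^{(V_1)}(\one)-F^{(S_1)}(\one)}{v-\beta}\dd v.\label{eq:main}
\end{align}
\end{theorem}

\begin{proof}
Put $\mu_c(t)=\ee^{-\omega(t-a_c)}\beta^{r_c(t)}$ if $r_c(t)\ge0$, and $\mu_c(t)=0$ otherwise. Consider a service at $Q_1$ that starts at $s>a_c$ and ends at $s'$. Its length is independent of the history at $s$, and it lowers the rank by one. If $r_c(s)\ge1$, the conditional mean of $\mu_c(s')$ is therefore $\mu_c(s)$. If $r_c(s)=0$, then $\mu_c(s)=\ee^{-\omega W_c}$ and $\mu_c(s')=0$. If $r_c(s)<0$, both vanish.

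We sum $\mu_c(s)-\mu_c(s')$ over all these services and over $c$. This is allowed, because the expected sum of $\ee^{-\omega(s-a_c)}$ is at most $n_1/(1-\beta)$. The sum telescopes within each visit, and we obtain
\begin{equation}\label{eq:tele}
n_1\E\big[\ee^{-\omega W_1}\big]=\E\Big[\sum_{c\text{ arrives in }V_1}\mu_c(s_c)\Big]+\E\Big[\sum_{c\in\cC}\Big(\sum_{t\in T_c(V_1)}\mu_c(t)-\sum_{t\in T_c(S_1)}\mu_c(t)\Big)\Big].
\end{equation}
Here $s_c$ is the end of the service during which $c$ arrives. For integer $r$, the integral $\frac1{2\pi\mathrm i}\oint_{|v|=1} v^r(v-\beta)^{-1}\dd v$ equals $\beta^r$ if $r\ge0$, and $0$ otherwise. By Fubini's theorem, the last term of \eqref{eq:tele} is the integral in \eqref{eq:main}.

For the first term, write $\lambda=\lambda_1^{(V_1)}$ and $\alpha=\lambda(1-\beta)\le M_{11}\omega<\omega$. Consider a service that starts with $l$ customers in $Q_1$. The customers arriving during it contribute on average
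\[
\lambda\beta^{l-1}\,\E\int_0^{B_1}\ee^{-\alpha t}\ee^{-\omega(B_1-t)}\dd t=\frac{\lambda}{\omega-\alpha}\big(\beta^{l-1}\beta_1(\alpha)-\beta^l\big).
\]
The last factor is the mean increment of $\beta^{L_1(t)}$ over this service. Summing over the services in $V_1$ gives the first term of \eqref{eq:main}.
\end{proof}

\subsection{Branching-type service disciplines}

Now let all queues satisfy Property \ref{prop}. For a period $P$, let $\x$ and $\x'$ be the queue length vectors at its beginning and end. Let $K_1$ be the number of type 1 services in $P$, which is zero unless $P=V_1$. Conditionally on the history at the beginning of $P$,
\begin{equation}\label{eq:step}
\E\big[\ee^{-\omega P}v^{-K_1}\z^{\x'}\,\big|\,\text{history}\big]=g^{(P)}(\z)\,\phi^{(P)}(\z)^{\x},
\end{equation}
where $g^{(V_j)}=1$ for all $j$, and
\begin{align*}
g^{(S_j)}(\z)&=\sigma_j\big(\omega+\Lambda^{(S_j)}(\z)\big),\qquad\phi^{(S_j)}(\z)=\z,\\
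\phi^{(V_1)}(\z)&=\big(h_1(1/v,\omega,\z),z_2,\dots,z_N\big),\\
\phi^{(V_j)}(\z)&=\big(z_1,\dots,z_{j-1},h_j(1,\omega,\z),z_{j+1},\dots,z_N\big),\qquad j\ne1.
\end{align*}
Let $t_1<t_2<\cdots$ be the type 1 arrival epochs in $P$, measured from its beginning. The $m$th of these customers has rank $x_1+m-1-K_1$ at the end of $P$. We define
\begin{equation}\label{eq:A}
A^{(P)}(\z)=\E\Big[\sum_m\ee^{-\omega(P-t_m)}\,v^{x_1+m-1-K_1}\,\z^{\x'}\Big],
\end{equation}
where $\x$ has the known PGF $\LB^{(P)}$. This expectation involves a single period, and it is evaluated in the next subsection. Clearly $|A^{(P)}(\z)|\le\lambda_1^{(P)}\E[P]$.

Finally, list the periods backwards in time as $P_1,P_2,\ldots=S_N,V_N,\dots,S_1,V_1,S_N,\dots$. Starting from $\z^{(0)}=\z$ and $g_0=1$, put
\begin{equation}\label{eq:iter}
\z^{(m)}=\phi^{(P_m)}\big(\z^{(m-1)}\big),\qquad g_m=g_{m-1}\,g^{(P_m)}\big(\z^{(m-1)}\big).
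\end{equation}

\begin{theorem}\label{thm:main}
For arbitrary branching-type service disciplines and arbitrary nonnegative arrival rates, the LST of $W_1$ is given by \eqref{eq:main} with
\begin{align}
F^{(V_1)}(\z)&=\sum_{m=1}^\infty g_{m-1}\,A^{(P_m)}\big(\z^{(m-1)}\big),\label{eq:series}\\
F^{(S_1)}(\one)&=A^{(V_1)}(\one)+F^{(V_1)}\big(\phi^{(V_1)}(\one)\big).\label{eq:FS}
\end{align}
Truncating \eqref{eq:series} after $2Nl$ terms gives an error of at most $n_1\sigma(\omega)^l/(1-\sigma(\omega))$, uniformly in $v$ and $\z$.
\end{theorem}

\begin{proof}
Each epoch in $T_c(P^+)$ is the end of a period of kind $P$. Either $c$ arrived in this period, or its beginning belongs to $T_c(P)$. Epochs of the first kind contribute $A^{(P)}(\z)$ to $F^{(P^+)}(\z)$. For the second kind, the age of $c$ grows by $P$ during the period and his rank drops by $K_1$, \emph{whatever its sign}. Conditioning on the history at the beginning of the period and using \eqref{eq:step}, we find the laws of motion
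\begin{equation}\label{eq:motion}
F^{(P^+)}(\z)=A^{(P)}(\z)+g^{(P)}(\z)\,F^{(P)}\big(\phi^{(P)}(\z)\big).
\end{equation}
The case $P=V_1$ gives \eqref{eq:FS}. All $\phi^{(P)}$ map the closed unit polydisc into itself, and $|g^{(S_j)}|\le\sigma_j(\omega)$. Applying \eqref{eq:motion} $2Nl$ times therefore gives the first $2Nl$ terms of \eqref{eq:series}, plus the remainder $g_{2Nl}F^{(V_1)}(\z^{(2Nl)})$. Its modulus is at most $\sigma(\omega)^l\,n_1/(1-\sigma(\omega))$.
\end{proof}

\subsection{The period of arrival}

Write $\hat\z=(vz_1,z_2,\dots,z_N)$ and
\[
\Delta^{(P)}(\z)=\LB^{(P^+)}(\hat\z)-g^{(P)}(\z)\,\LB^{(P)}\Big(\widehat{\phi^{(P)}(\z)}\Big).
\]
We call a discipline \emph{sequential} if a visit that starts with $k$ customers consists of $k$ consecutive independent copies of a visit that starts with one customer. Each copy applies the one-customer rule to its own services and arrivals, and the order of service remains FCFS. Let $J(\z)$ denote the expectation in \eqref{eq:A} for $P=V_1$ and $\x=(1,0,\dots,0)$.

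\begin{lemma}\label{lem:A}
(a) Let $P$ be a switch-over period, or a visit to some $Q_j\neq Q_1$ whose discipline ignores the arrivals at $Q_1$. Then, with $y=z_1$,
\begin{equation}\label{eq:Aexp}
A^{(P)}(\z)=\frac{\lambda_1^{(P)}y}{\omega-\lambda_1^{(P)}y(1-v)}\,\Delta^{(P)}(\z).
\end{equation}
(b) If $Q_1$ receives Bernoulli-type service, \eqref{eq:Aexp} also holds for $P=V_1$, with $y$ given by \eqref{eq:zeta} for $u=1/v$.

\noindent(c) If the discipline of $Q_1$ is sequential, then
\[
A^{(V_1)}(\z)=\frac{J(\z)}{h_1(1,0,\hat\z)-v\,h_1(1/v,\omega,\z)}\,\Delta^{(V_1)}(\z).
\]
At zeros of the denominators the expressions are to be read as limits.
\end{lemma}

\begin{proof}
Let $\cN(t)$ count the type 1 arrivals in the first $t$ time units of $P$. Put $H_t=v^{\cN(t)}\ee^{\omega t}$ and $\Gamma=\ee^{-\omega P}v^{x_1-K_1}\z^{\x'}$, so that $|\Gamma H_t|\le1$ for $t\le P$. Then
\[
A^{(P)}(\z)=\E\Big[\Gamma\int_0^PH_{t-}\dd\cN(t)\Big],\qquad H_P-1=\omega\int_0^PH_t\dd t-(1-v)\int_0^PH_{t-}\dd\cN(t).
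\]
Since $\Gamma H_P=\hat\z^{\x'}$, Equation \eqref{eq:step} gives $\E[\Gamma(H_P-1)]=\Delta^{(P)}(\z)$. So \eqref{eq:Aexp} follows once we show that
\begin{equation}\label{eq:mecke}
\E\Big[\Gamma\int_0^PH_{t-}\dd\cN(t)\Big]=\lambda_1^{(P)}y\,\E\Big[\Gamma\int_0^PH_t\dd t\Big].
\end{equation}
We use the Mecke formula \cite[Theorem 4.1]{lp}: for a Poisson process $\cN$ of rate $\lambda$ on an interval, $\E\int f(t,\cN)\dd\cN(t)=\lambda\int\E[f(t,\cN+\delta_t)]\dd t$. Adding a point at $t$ does not change $H_{t-}$.

In case (a), condition on $\x$, on the length of $P$ and on all events at the other queues. Then $\cN$ is a Poisson process on $[0,P]$, and $\Gamma$ depends on it only through the factor $z_1^{\cN(P)}$. This proves \eqref{eq:mecke}.

In case (b), split both integrals over the individual services. Fix a service, and condition on the history at its start, its length, and the arrivals at other queues during it. Average $\Gamma$ over the activation of the new tokens and over the rest of the visit. A new active token contributes a factor $\zeta$, and a new inactive token a factor $z_1$. Hence the average depends on the type 1 arrivals in this service only through a factor $y$ for each of them. The Mecke formula gives \eqref{eq:mecke} for each service separately.

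For (c), let copy $s$ have $K^{[s]}$ services and replacement vector $\mathbf X^{[s]}$. The $m$th arrival of copy $l$ has final rank
\[
\sum_{s<l}X_1^{[s]}+\big(m-K^{[l]}\big)+\sum_{s>l}\big(1-K^{[s]}\big),
\]
and the later copies count fully towards his age. So each earlier copy contributes a factor $\xi_1=h_1(1,0,\hat\z)$, and each later copy a factor $\xi_2=vh_1(1/v,\omega,\z)$. Summing over $l=1,\dots,x_1$ gives $J(\z)(\xi_1^{x_1}-\xi_2^{x_1})/(\xi_1-\xi_2)$. Multiplying by $\prod_{j\ne1}z_j^{x_j}$ and averaging over $\x$ completes the proof.
\end{proof}

\begin{remark}
If each queue has its own Bernoulli-type discipline, \eqref{eq:main}, \eqref{eq:series}, \eqref{eq:FS} and \eqref{eq:Aexp} express the waiting time LST in the model parameters alone. Customer subtypes are not needed, and a period without type 1 arrivals simply has $A^{(P)}=0$.
\end{remark}

For gated and exhaustive service the integral disappears, and we recover formulas of the kind found in \cite{smart,bmw}. Take $v=\beta$ and $\z=\one$ in \eqref{eq:iter}. Put $\ell_m=g_m\LB^{(P_m)}(\widehat{\z^{(m)}})$, with $P_0=V_1$.

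\begin{corollary}\label{cor}
Let the other queues have branching-type disciplines that ignore the arrivals at $Q_1$. If $Q_1$ receives gated service, then
\begin{equation}\label{eq:gated}
n_1\E\big[\ee^{-\omega W_1}\big]=\sum_{m=1}^{2N}\frac{\lambda_1^{(P_m)}(\ell_{m-1}-\ell_m)}{\omega-\lambda_1^{(P_m)}(1-\beta)}.
\end{equation}
For exhaustive service the same holds with $\ell_{2N-1}-\ell_{2N}$ replaced by $1-\ell_0$.
\end{corollary}

\begin{proof}
For $m\le2N$, the $m$th term of \eqref{eq:series} at $\z=\one$ is the expected sum of $\ee^{-\omega(t-a_c)}v^{r_c(t)}$ over the customers arriving in $P_m$, where $t$ is the next beginning of $V_1$. Leave out $m=2N$ if service is exhaustive. Each remaining customer is served in the visit beginning at $t$, after $r_c(t)\ge0$ other services. So his contribution to $n_1\E[\ee^{-\omega W_1}]$ is obtained by taking $v=\beta$. In these periods $K_1\le x_1$, so the proof of \eqref{eq:Aexp} is valid for $0<|v|\le1$, and $y=1$. This gives the terms of \eqref{eq:gated}. Under exhaustive service, the customers arriving in $V_1$ are served in that visit and contribute the first term of \eqref{eq:main}.
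\end{proof}

\section{The distributional form of Little's law}\label{sec:little}

In this section $N=1$ and $\lambda_1^{(V_1)}=\lambda_1^{(S_1)}=\lambda$. Let $D$ be the number of customers left behind at a departure. Theorem 4.3 of \cite{smart} then reduces to the classical relation \cite{ks}
\begin{equation}\label{eq:little}
\beta_1(\omega)\,\E\big[\ee^{-\omega W_1}\big]=\E\big[(1-\omega/\lambda)^D\big],\qquad 0\le\omega\le\lambda.
\end{equation}
Section 4.1 of \cite{smart} states that the argument is valid for every branching-type discipline with FCFS order. However, it also needs the classical hypothesis that later arrivals do not affect a customer's waiting time. The following theorem shows that this hypothesis cannot be dropped. It also shows that Theorem \ref{thm:main} needs more information about a discipline than $h_1$, which is supplied by $A^{(V_1)}$.

\begin{theorem}\label{thm:little}
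(a) Under Bernoulli-type service, \eqref{eq:little} holds if and only if service is gated or exhaustive.

\noindent(b) There are two branching-type disciplines with the same function $h_1(u,\omega,z)$ and different waiting time distributions.
\end{theorem}

\begin{proof}
Fix all service times, switch-over times and activation decisions in advance. Let $W^0$ be the waiting time that a tagged customer would have if all arrivals after his own were deleted. He leaves an empty system if and only if the time until the next arrival exceeds $W^0$ plus his service time. This interarrival time is exponential and independent of both, so
\begin{equation}\label{eq:D0}
\P[D=0]=\beta_1(\lambda)\,\E\big[\ee^{-\lambda W^0}\big].
\end{equation}
Hence \eqref{eq:little} fails at $\omega=\lambda$ whenever $W_1\le W^0$ and $\P[W_1<W^0]>0$. In both systems the customer waits for the work that he finds on arrival, and for the switch-over time that passes before his service. Since $\P[S_1>0]>0$, it suffices to compare the visits in which he is served.

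(a) For gated and exhaustive service \eqref{eq:little} is classical. In general, a token that is present in both systems is activated, and used, in the same visit in both. By the end of any visit the real system has thus completed at least as many services as the modified one, and $W_1\le W^0$. Now consider the following events, which have positive probability.
\begin{itemize}
\item If $p<1$: exactly two customers arrive during a switch-over that starts with an empty system, and only the second one's token is activated when the next visit begins.
\item If $p=1$ and $0<q<1$: exactly two customers arrive during the first service of a visit, and only the second one's token is activated.
\end{itemize}
In both cases the first of the two customers is served in the visit in question, whereas in the modified system he is not.

(b) Suppose that the server finds $k$ customers. Under discipline I he serves $k$ customers, and then as many as have arrived during these $k$ services. Under discipline II he repeats the following $k$ times: he performs one \emph{primary} service, and then as many secondary services as there were arrivals during the primary one. Both disciplines satisfy Property \ref{prop} with
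\[
h_1(u,\omega,z)=u\,\beta_1\Big(\omega+\lambda-\lambda u\,\beta_1\big(\omega+\lambda(1-z)\big)\Big).
\]
A departure that leaves the system empty ends a visit, so
\[
n_1\P[D=0]=\LB^{(S_1)}(0)-\LB^{(V_1)}(0).
\]
This depends on the discipline only through $h_1$. By \eqref{eq:D0}, $\E[\ee^{-\lambda W^0}]$ is the same for I and II.

Under I, the visit in which a customer is served is fixed on his arrival, so $W_1=W^0$. Under II, later arrivals can only increase the number of services in the current visit. Every customer who is waiting when a visit begins is served in it. Hence $W_1\le W^0$.

To see that the inequality can be strict, let a visit begin with customers 1 and 2. Let customer 3 arrive during the first primary service, and customer 4 during the secondary service that follows. Let customers 5 and 6 arrive during the second primary service, which is that of customer 3. Then 4 and 5 are served in this visit, but without customer 6 only 4 would be. This has positive probability, so $\E[\ee^{-\lambda W_1}]$ is strictly larger under II than under I.
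\end{proof}

\section{Pseudo-Conservation Law}\label{sec:pcl}

We return to general $N$ and allow any admissible policy.

\subsection{Work during visit periods and switch-over periods}

The children of a customer are those who arrive during his service. Let $G_j$ be the total service time of a type $j$ customer and all his descendants. Then $\E[G_j]=w_j$, and the vector of LSTs $\gamma(\omega)=(\gamma_1(\omega),\dots,\gamma_N(\omega))$ satisfies
\[
\gamma_j(\omega)=\beta_j\big(\omega+\Lambda^{(V_j)}(\gamma(\omega))\big).
\]
We generate the whole family tree of a customer in advance, hidden from the server. Let $Y(t)$ be the remaining service time of all customers present at time $t$, together with that of their descendants who have yet to arrive. Its value at an arbitrary epoch in $S_j$ is denoted by $Y^{(S_j)}$, and its value at an arbitrary epoch at which the server is serving by $Y^{(V)}$. We write $R_Z$ for the residual lifetime of a random variable $Z$, with LST $(1-\E[\ee^{-\omega Z}])/(\omega\E[Z])$. Terms with $\E[S_j]=0$ are omitted below.

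\begin{theorem}\label{thm:decomp}
For every admissible policy and all arrival rates,
\begin{equation}\label{eq:decomp}
Y^{(V)}\stackrel{d}{=}Y^{(S_j)}+R_{G_i}\quad\text{with probability }\frac{\lambda_i^{(S_j)}\E[S_j]\,w_i}{\sum_l\E[V_l]},\qquad i,j=1,\dots,N,
\end{equation}
with independent summands. Moreover,
\begin{equation}\label{eq:YS}
\E\big[\ee^{-\omega Y^{(S_j)}}\big]=\LB^{(S_j)}(\gamma(\omega))\,\E\big[\ee^{-\Lambda^{(S_j)}(\gamma(\omega))R_{S_j}}\big].
\end{equation}
\end{theorem}

\begin{proof}
Given the history, the family trees of the waiting customers are independent and have their unconditional distributions. So at the beginning of $P$, the LST of $Y$ is $\LB^{(P)}(\gamma(\omega))$. During $S_j$, the process $Y$ grows as an independent compound Poisson process, with jumps $G_i$ at rate $\lambda_i^{(S_j)}$. This proves \eqref{eq:YS}. It also shows that the mean increment of $\ee^{-\omega Y}$ over $S_j$ is
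\[
-\Lambda^{(S_j)}(\gamma(\omega))\,\E[S_j]\,\E\big[\ee^{-\omega Y^{(S_j)}}\big].
\]
During a visit, $Y$ decreases at unit rate \emph{without jumps}, because each arriving customer has already been counted. The increment of $\ee^{-\omega Y}$ over a visit is therefore $\omega\int\ee^{-\omega Y(t)}\dd t$. The mean increments over a cycle add up to zero, so
\[
\E\big[\ee^{-\omega Y^{(V)}}\big]\sum_l\E[V_l]=\sum_{i,j}\lambda_i^{(S_j)}\E[S_j]\,\frac{1-\gamma_i(\omega)}{\omega}\,\E\big[\ee^{-\omega Y^{(S_j)}}\big].
\]
This is \eqref{eq:decomp}. Letting $\omega\downarrow0$ shows that the probabilities add up to one.
\end{proof}

\subsection{PCL for arbitrary arrival rates}

From now on, service and switch-over times have finite second moments. Let $\eta_j=\sum_i\lambda_i^{(S_j)}w_i$ be the mean rate at which $Y$ grows during $S_j$.

\begin{theorem}\label{thm:pcl}
For every admissible policy and all arrival rates,
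\begin{align}
\sum_{i=1}^Nn_iw_i\E[W_i]={}&\sum_{i=1}^Nn_iw_i\Big(\frac{w_i}{b_i}-1\Big)\E[R_{B_i}]\nonumber\\
&+\sum_{j=1}^N(1+\eta_j)\Big(\frac{\eta_j\E[S_j^2]}{2}+\E[S_j]\sum_{i=1}^Nw_i\E\big[\lb_i^{(S_j)}\big]\Big),\label{eq:pcl}
\end{align}
where both sides may be infinite. Here
\begin{equation}\label{eq:LBmean}
\E\big[\lb_i^{(S_j)}\big]=\E\big[\lb_i^{(S_i)}\big]+\sum_P\lambda_i^{(P)}\E[P],
\end{equation}
with $P$ running through $S_i,V_{i+1},\dots,V_j$. The sum is empty if $j=i$.
\end{theorem}

\begin{proof}
We compute the mean integral of $Y$ over a cycle in two ways. A waiting type $i$ customer contributes on average $w_i$ to $Y$. A type $i$ service with remaining length $t$ contributes on average $t(1+\sum_l\lambda_l^{(V_i)}w_l)=tw_i/b_i$. By the ordinary form of Little's law, the mean integral is
\begin{equation}\label{eq:way1}
\sum_in_iw_i\big(\E[W_i]+\E[R_{B_i}]\big).
\end{equation}
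By \eqref{eq:decomp} it also equals
\begin{equation}\label{eq:way2}
\sum_j(1+\eta_j)\,\E[S_j]\,\E\big[Y^{(S_j)}\big]+\frac12\sum_i\nu_i\E[G_i^2],
\end{equation}
where $\E[Y^{(S_j)}]=\sum_iw_i\E[\lb_i^{(S_j)}]+\eta_j\E[R_{S_j}]$ by \eqref{eq:YS}. Conditioning on the service time of the ancestor gives
\[
\E[G_j^2]=(w_j/b_j)^2\,\E[B_j^2]+\sum_iM_{ji}\E[G_i^2].
\]
These second moments are finite, as one sees by truncating the trees at a fixed generation and using that $\sum_lM^l$ converges. Multiplying by $n_j$, summing over $j$ and using \eqref{eq:nw}, we obtain
\[
\frac12\sum_i\nu_i\E[G_i^2]=\sum_jn_j\frac{w_j^2}{b_j}\,\E[R_{B_j}].
\]
Equating \eqref{eq:way1} and \eqref{eq:way2} now gives \eqref{eq:pcl}. Equation \eqref{eq:LBmean} holds because $Q_i$ is not served in the periods $P$.
\end{proof}

\begin{remark}
The policy enters the right-hand side of \eqref{eq:pcl} only through $\E[\lb_i^{(S_i)}]$, the mean number of customers left in $Q_i$ after its visit. For a branching-type discipline, Wald's identity shows that this number is $n_i(1/\E[K\,|\,k=1]-1+M_{ii})$. It is zero for exhaustive service. Hence exhaustive service at all queues minimises $\sum_in_iw_i\E[W_i]$ over all admissible policies.
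\end{remark}

\subsection{Uniqueness of the weights}

The PCL of \cite{smart} uses the loads as weights, which are proportional to $n_ib_i$. By \eqref{eq:nw}, $\w$ is a multiple of $(b_1,\dots,b_N)$ if and only if $\sum_i\lambda_i^{(V_j)}b_i$ does not depend on $j$. Both cases treated in \cite{smart} are of this kind. The next theorem shows that in all other cases the loads cannot serve as weights in a law for all admissible policies.

\begin{theorem}\label{thm:unique}
Let $\kappa\in\mathbb R^N$ not be a multiple of $\w$. Then there are two admissible policies with finite mean waiting times that have the same $\E[\lb^{(P)}]$ for every $P$, but different values of $\sum_i\kappa_in_i\E[W_i]$.
\end{theorem}

\begin{proof}
If $\kappa\cdot\mathbf d_i/b_i$ were the same for all $i$, then $(I-M)\kappa$ would be a multiple of $(b_1,\dots,b_N)$, and $\kappa$ a multiple of $\w$. So there are $i\ne j$ with $\kappa\cdot(b_j\mathbf d_i-b_i\mathbf d_j)\ne0$. The first policy starts with an empty system and repeats the following programme.
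\begin{enumerate}
\item For $N$ cycles, serve one customer at each visit to a non-empty queue.
\item If $Q_i$ and $Q_j$ now both hold at least three customers, perform four special cycles. Serve two type $i$ customers in the first, three type $j$ customers in the second, and one type $i$ customer in the fourth. Serve nobody else.
\item Serve exhaustively until a cycle begins with an empty system.
\end{enumerate}
The second policy is the same, with $i$ and $j$ interchanged in stage 2.

Since all $n_l>0$, every type can be reached from a type with $\nu_l>0$ in at most $N-1$ steps along positive entries of $M$. Poisson variables are unbounded, so stage 2 takes place with positive probability.

Stage 3 starts in a state with finite second moments. Under exhaustive service, subcriticality gives $\E[f(\x')\,|\,\x]\le\theta f(\x)+\text{const}$ over one cycle, with $f(\x)=(1+\w\cdot\x)^2$ and some $\theta<1$. The empty state can be reached from every state. By the Foster--Lyapunov criterion \cite[Chapters 14 and 15]{mt}, the sum of $f$ over the cycles of stage 3 then has finite mean. The mean length of a cycle that starts in $\x$, and the mean integral of the queue lengths over it, are $O(f(\x))$. Both policies are thus regenerative, and their stationary versions are admissible with finite mean waiting times.

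Under both policies, stage 2 is a fixed sequence of the same \emph{moves}: three services of each of the two types, and $4N$ switch-overs. The duration of a move, and the change that it causes in $\mathbf L$, are independent of the earlier moves. The state at the end of stage 2 thus has the same distribution under both policies, and we only need to compare this stage.

Consider the sum of $\E[\lb^{(P)}]$ over the four cycles. A service enters this sum once for each later beginning of $P$. This number is an affine function of the index of the cycle in which the service takes place. Since $1+1+4=2+2+2$, the sums agree. By the renewal reward theorem, so do the stationary means $\E[\lb^{(P)}]$.

Next consider the mean integral of $\mathbf L$ over stage 2. Apart from terms that do not depend on the order of the moves, it is a sum over pairs of moves. Each pair contributes the mean change caused by the earlier move times the mean duration of the later one. Pairs that involve a switch-over give the same total under both policies, again because $1+1+4=2+2+2$. So do pairs of services of the same type. Of the nine remaining pairs, type $i$ comes first in six under the first policy and in three under the second. The integrals therefore differ by $3(b_j\mathbf d_i-b_i\mathbf d_j)$. The customers in service contribute equally under both policies. By Little's law, the two vectors $(n_l\E[W_l])_l$ differ by a positive multiple of $b_j\mathbf d_i-b_i\mathbf d_j$.
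\end{proof}

\section{Numerical example}\label{sec:example}

We revisit Example 2 of \cite{smart}. There are two exhaustively served queues, and all service and switch-over times are exponential with mean 1. All arrival rates are $\frac12$, except for $\lambda_1^{(V_2)}=0$. In \cite{smart} this example requires an auxiliary queue, and the PCL of that paper does not apply to it. From \eqref{eq:nw} we find $(n_1,n_2)=(2,4)$ and $\w=(4,2)$.

Let $\pi(\cdot)$ be the LST of the $M/M/1$ busy period with arrival rate $\frac12$ and service rate 1. Put $\alpha=\omega/(2+2\omega)$, $\theta_1=\frac12(1-\pi(\omega))$ and $\theta_2=\frac12(1-\pi(\theta_1))$. Corollary \ref{cor} gives directly
\[
\E\big[\ee^{-\omega W_1}\big]=\frac{3(1+\omega)}{2(2+3\omega)(1+2\omega)}+\frac{1}{4(1+\omega)(1+\alpha+\theta_1)(1+\omega+\theta_1)(1+\theta_2)(1+\theta_1+\theta_2)}.
\]
Hence $\E[W_1]=3.75$ and $\E[W_1^2]=40$, so the standard deviation is $5.093$.

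For the PCL we have $\eta_1=\eta_2=3$, $\E[\lb^{(S_1)}]=(0,\frac32)$ and $\E[\lb^{(S_2)}]=(\frac12,0)$. Equation \eqref{eq:pcl} reads
\[
8\,\E[W_1]+8\,\E[W_2]=(24+8)+4(3+3)+4(3+2)=76,
\]
so that $\E[W_2]=5.75$. Both means and the standard deviation agree with Table 2 of \cite{smart}.

\end{document}
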